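\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\II}{\mathbb I_{\ge2}}
\newcommand{\TT}{\mathbb T_3}
\newcommand{\GG}[2]{\mathbb G_{#1\times #2}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear Hypergraphs Containing no Small Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $a\times b$ \emph{grid} in a hypergraph consists of $a$ disjoint edges, the
rows, and $b$ disjoint edges, the columns, with every row meeting every column
in one vertex. For $r\ge4$, F\"uredi and Ruszink\'o found linear $r$-graphs with
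$n^2e^{-O(\sqrt{\log n})}$ edges, no triangle and no $r\times r$ grid.

We obtain the same bound without even a $2\times4$ grid. With
$n^2e^{-O((\log n)^{2/3})}$ edges we avoid the $3\times3$ grid as well, for every
$r$. For the $2\times3$ grid we give a construction with $\Omega(n^{5/3})$ edges.
We also construct linear triple systems with $(3/32-o(1))n^2$ edges and no
$3\times3$ grid, improving the previous constant $1/12$.
\end{abstract}

\section{Grids, triangles, and sparse hypergraphs}

This section contains the statements and compares them with earlier work. The
main result is Theorem~\ref{th:main}. Section~2 collects facts about complex
lines and about paraboloids over finite fields, and Section~3 turns these into
hypergraphs.

Throughout, $r\ge3$ is fixed, and implied constants may depend on it. We follow
the notation of \cite{FR}. Thus $\II$ is the class of pairs of edges with at
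least two common vertices, and a hypergraph avoiding it is \emph{linear}. A
\emph{triangle} $\TT$ consists of three edges whose pairwise intersections are
three different single vertices. For $2\le a\le b\le r$ the $r$-uniform
$a\times b$ grid is denoted by $\GG ab$. For $b>r$ there is no such grid, and
forbidding it is no restriction. Finally, $\ex_r(n,\mathcal H)$ is the largest
size of an $n$-vertex $r$-graph containing no member of $\mathcal H$.

\subsection{No triangles and no small grids}

The main theorem of F\"uredi and Ruszink\'o \cite{FR} says that
\begin{equation}\label{eq:FR}
 \ex_r(n,\{\II,\TT,\GG rr\})>n^2e^{-\beta_r\sqrt{\log n}}\qquad(r\ge4),
\end{equation}
and that for $r\mid n$ the hypergraph can be taken to be a union of perfect
matchings. For $r=3$ they obtained $n^{1.6-o(1)}$ edges. Recently Kong,
Shangguan and Wang \cite{KSW} raised this to $n^2e^{-O((\log n)^{2/3})}$.

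We show that two rows and four columns of the grid in (\ref{eq:FR}) can already
be avoided.

\begin{theorem}\label{th:main}
For every $r\ge3$ there is a $\beta_r>0$ such that, for all large $n$,
\begin{align}
 \ex_r(n,\{\II,\TT,\GG24\})&>n^2e^{-\beta_r\sqrt{\log n}},\label{eq:24}\\
 \ex_r(n,\{\II,\TT,\GG24,\GG33\})&>n^2e^{-\beta_r(\log n)^{2/3}}.\label{eq:33}
\end{align}
When $r\mid n$, both bounds are attained by $r$-partite hypergraphs that are
edge-disjoint unions of perfect matchings.
\end{theorem}

The proof is in Section~\ref{ss:main}. Both Tur\'an numbers are $o(n^2)$ by
\cite{RSz,EFR}. Replacing $\sqrt{\log n}$ in (\ref{eq:24}) by a function of
smaller order would do the same for the Behrend-type lower bound in the
$(6,3)$-problem.

The closest earlier results come from \emph{rainbow} $4$-cycles, that is,
$4$-cycles whose four meeting vertices lie in different parts. Every $r$-partite
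$2\times4$ grid contains one. Hence the hypergraphs of Ge and Shangguan
\cite{GeS}, which have no such cycles, give a weaker form of (\ref{eq:24}), and
the $r$-graphs built on them in \cite{KSW} give a weaker form of (\ref{eq:33}).
Write the bounds as $n^2\exp(-O((\log n)^\theta))$. For $r\ge4$ the exponents
$\theta$ compare as follows; both earlier values are worked out in \cite{KSW}.
\begin{center}
\begin{tabular}{lcc}
forbidden besides $\II$ and $\TT$ & from \cite{GeS,KSW} & Theorem~\ref{th:main}\\
\hline
$\GG24$ & $1-1/2^{r-1}$ & $1/2$\\
$\GG24$ and $\GG33$ & $1-1/(2^{r-1}+1)$ & $2/3$
\end{tabular}
\end{center}
For $r=3$ the number of edges in (\ref{eq:33}) is that of \cite{KSW}.

As in \cite{EFR,FR}, our edges are lines evaluated at $r$ fixed positions. We
use Behrend's sphere \cite{Be} in the form of a fixed Gram matrix, in the spirit
of Gowers and Janzer \cite{GJ}. The new point is that the positions are generic
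\emph{complex} numbers. For (\ref{eq:33}) we add the delayed cubic term
introduced in \cite{KSW}.

\subsection{The remaining grid}

Theorem~\ref{th:main} covers every grid except $\GG22$ and $\GG23$. A linear
hypergraph without $\TT$ and $\GG22$ has girth at least five, so it has
$O(n^{3/2})$ edges. For $r=3$ the grid $\GG23$ is known as the \emph{wicket}.
F\"uhrer and Solymosi \cite{FS} constructed linear wicket-free triple systems
with $n^{1.544}$ edges from cap sets. They also linked the problem to Ruzsa's
equation $3x+y=2z+2w$, and the solution-free sets of Hametner and Solymosi
\cite{HS} then give about $n^{1.56}$ edges. This is the best earlier bound we
know of.

\begin{theorem}\label{th:wicket}
For every $r\ge3$ we have $\ex_r(n,\{\II,\TT,\GG23\})\ge(1-o(1))(n/r)^{5/3}$.
\end{theorem}

The proof is in Section~\ref{ss:wicket}.

\subsection{Dense triple systems without grids}

If triangles are allowed, then for $r\ge4$ a linear $\GG rr$-free $r$-graph can
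cover almost all pairs \cite{FR}. F\"uredi and Ruszink\'o conjectured the same
for $r=3$, which would mean $(1/6-o(1))n^2$ triples. Gishboliner and Shapira
\cite{GiS} reached the constant $1/16$ and Solymosi \cite{So} reached $1/12$;
see Pohoata \cite{Po} for another quadratic construction.

\begin{theorem}\label{th:dense}
$\ex_3(n,\{\II,\GG33\})\ge(3/32-o(1))n^2$.
\end{theorem}

The proof is in Section~\ref{ss:dense}.

\subsection{Sparse hypergraphs and superimposed designs}

Let $f_r(n,v,e)$ be the Brown--Erd\H os--S\'os function, the largest size of an
$n$-vertex $r$-graph in which any $e$ edges cover more than $v$ vertices.

\begin{corollary}\label{co:sparse}
For every $r\ge3$,
\[
 f_r(n,6r-9,6)\ge n^2e^{-O((\log n)^{2/3})}\qquad\text{and}\qquad
 f_r(n,5r-6,5)=\Omega(n^{5/3}).
\]
\end{corollary}

\begin{proof}
Let $e\in\{5,6\}$, and suppose that $e$ edges of a linear triangle-free
$r$-graph cover at most $er-\lfloor e^2/4\rfloor$ vertices. For each covered
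vertex, join the edges through it by a tree. The union of these trees is a
simple triangle-free graph on $e$ nodes with at least $\lfloor e^2/4\rfloor$
links. By Mantel's theorem it is $K_{2,3}$ or $K_{3,3}$.

Suppose that the tree of a vertex $v$ contains a path $XYZ$, and let $W\ne Y$ be
another common neighbor of $X$ and $Z$. If $v\notin W$, then $X,Z,W$ form a
triangle. If $v\in W$, then by linearity the tree of $v$ contains a $4$-cycle.
So all degrees are at most two, and the $e$ edges form $\GG23$ or $\GG33$. Now
apply Theorems~\ref{th:main} and~\ref{th:wicket}.
\end{proof}

Gowers and Long \cite{GL} conjectured, among other things, that
$f_3(n,9,5)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$. Keeping three
vertices of each edge of an $r$-graph that avoids $\II$, $\TT$ and $\GG23$ gives
a triple system that avoids them too. So if their conjecture holds, then
$\ex_r(n,\{\II,\TT,\GG ab\})=n^{2-o(1)}$ exactly for the grids covered by
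Theorem~\ref{th:main}.

A regular linear triple system without $\TT$ and $\GG33$ is an optimal
$3$-superimposed design, see \cite{FR}. By Theorem~\ref{th:main} such designs
exist for all large $n$ divisible by $3$ and all degrees up to
$ne^{-O((\log n)^{2/3})}$. The range obtained in \cite{FR} was $n^{2/3}/25$.

\section{Tools from complex geometry and number theory}

\subsection{Patterns and positions}

A \emph{pattern} is a digon (two nodes joined by two links), a $K_3$, a
$K_{2,4}$ or a $K_{3,3}$, whose links carry labels from $\{1,\dots,r\}$ so that
links with a common node have different labels. In $K_{a,b}$ the $a$ nodes of
the first class are the rows and the others are the columns.

Consider an $r$-partite $r$-graph with parts $V_1,\dots,V_r$. A
\emph{realization} of a pattern assigns an edge $E_x$ to each node $x$ so that
$E_x$ and $E_{x'}$ have the same vertex in $V_i$ whenever $xx'$ is a link with
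label $i$. It is \emph{trivial} if all $E_x$ are equal. A copy of $\II$, $\TT$,
$\GG24$ or $\GG33$ gives a nontrivial realization of a pattern of the
corresponding shape.

Let $\OO=\ZZ[\sqrt{-1}]$. We attach to each label $i$ a \emph{position}
$\lambda_i\in\OO$. Given a pattern on $K_{3,3}$, let $a_j,b_j,c_j$ be the
positions of the links joining column $j$ to the three rows, and put
\[
 R_j=\frac{(c_{j+1}-c_{j+2})(c_j-a_j)}{(b_{j+1}-b_{j+2})(b_j-a_j)}
 \qquad(\text{indices mod }3).
\]

\begin{lemma}\label{le:pos}
There are distinct positions $\lambda_1,\dots,\lambda_r\in\OO$ with the following
properties.
\begin{itemize}
\item[\rm(P1)] If $a_1,\dots,a_4$ are distinct positions and so are
$b_1,\dots,b_4$, then the four vectors $(1,a_j,\bar b_j,a_j\bar b_j)$ are linearly
independent.
\item[\rm(P2)] If a pattern on $K_{3,3}$ has $R_1=R_2=R_3$, then it uses only
three labels.
\end{itemize}
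\end{lemma}

\begin{proof}
A nonzero polynomial in the $\lambda_i$ and $\bar\lambda_i$ is a nonzero
polynomial in their real and imaginary parts, so it does not vanish on all of
$\OO^r$. There are finitely many conditions, so it is enough to verify them with
the $\lambda_i$ and $\bar\lambda_i$ regarded as $2r$ independent variables. Then
(P1) is clear, since the $a_j$ and $\bar b_j$ are eight different variables.

For (P2), suppose that $R_1=R_2=R_3$ as rational functions, and let $P$ be the
numerator of this function in lowest terms. Note that in $R_j$ the factor
$c_j-a_j$ can cancel only against $b_{j+1}-b_{j+2}$.

If $\deg P=0$, then $\{a_j,c_j\}=\{b_{j+1},b_{j+2}\}$ for all $j$, so only three
labels occur. If $\deg P=2$, then all three forms $c_{j+1}-c_{j+2}$ divide $P$,
which is impossible.

Let $\deg P=1$. For each $j$, $P$ is proportional to $c_{j+1}-c_{j+2}$ or to
$c_j-a_j$. The first case occurs for at most one $j$. The second occurs for at
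most two, since it makes $c_j$ a variable of $P$. After permuting the columns we
have $P\propto c_1-c_2$, $a_1=c_2$ and $a_2=c_1$. The factor $c_3-a_3$ cancels in
$R_3$, so by symmetry we may assume $b_1=c_3$ and $b_2=a_3$. Now
\[
 R_1=\frac{c_1-c_2}{b_3-a_3},\qquad
 R_2=\frac{(c_3-c_1)(c_2-c_1)}{(b_3-c_3)(a_3-c_1)}.
\]
As $a_3\ne c_3$, comparing denominators gives $b_3=c_1$. But then $R_2=-R_1$, a
contradiction.
\end{proof}

\subsection{Grids of congruent complex lines}

Fix positions as in Lemma~\ref{le:pos}. A \emph{line} is a map $A(t)=y+tm$ from
$\CC$ to $\CC^k$, and $m$ is its \emph{slope}. We regard it as the edge
$(A(\lambda_1),\dots,A(\lambda_r))$. Two lines are \emph{congruent} if they have
the same values of $|y|^2$, $|m|^2$ and of the Hermitian product $\ip ym$. They
then have the same value of $\ip{A(s)}{A(t)}$ for all $s,t\in\CC$.

\begin{lemma}\label{le:lines}
If a pattern has a nontrivial realization by congruent lines, then it is a
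$K_{3,3}$ with three labels.
\end{lemma}

\begin{proof}
A line is determined by its values at two points. This settles the digon.

Consider $K_{2,4}$, with rows $A$ and $B$. Let the column $C_j$ meet them at the
positions $a_j$ and $b_j$. Then
\[
 \ip{A(a_j)}{B(b_j)}=\ip{C_j(a_j)}{C_j(b_j)}=\ip{A(a_j)}{A(b_j)}.
\]
So the function $\ip{A(s)}{B(t)-A(t)}$ vanishes at the four points $(a_j,b_j)$. It
is a linear combination of $1,s,\bar t,s\bar t$, hence identically zero by (P1).
Thus $|B(t)|^2=|A(t)|^2+|B(t)-A(t)|^2$, and congruence gives $B=A$. Each $C_j$
now agrees with $A$ at two points, so the realization is trivial.

It remains to treat $K_3$, and $K_{3,3}$ with at least four labels. We claim that
for $k=1$ the vector space of all their realizations by lines, congruent or not,
has dimension at most $3$. For $K_3$ the first line has two parameters, the
second has one, and the third is determined.

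For $K_{3,3}$ the first two rows $A,B$ determine everything. So the dimension is
at most $4$, with equality only if every pair $A,B$ extends to a realization.
Take $A=0$. Column $j$ has the value $B(b_j)(c_j-a_j)/(b_j-a_j)$ at $c_j$, and
the third row exists only if
\[
 \sum_j(c_{j+1}-c_{j+2})\,\frac{c_j-a_j}{b_j-a_j}\,B(b_j)=0 .
\]
Up to a scalar, the only linear relation among the $B(b_j)$ valid for all $B$ is
$\sum_j(b_{j+1}-b_{j+2})B(b_j)=0$. So dimension $4$ would give $R_1=R_2=R_3$,
contrary to (P2). This proves the claim.

The trivial realizations account for two dimensions. Applying the claim in each
coordinate, we see that a realization in $\CC^k$ has the form
$A_x(t)=A(t)+\psi_x(t)w$, where $w$ is a unit vector and the $\psi_x$ are scalar
polynomials of degree at most one. Moving the $w$-component of $A$ into the
$\psi_x$, we may assume $A(t)\perp w$ for all $t$. By congruence, $|\psi_x(t)|$
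does not depend on $x$, for every $t\in\CC$. Hence $\psi_x=\theta_x\psi$ for
constants $\theta_x$ and a single nonzero polynomial $\psi$ of degree at most one.

A link $xx'$ with label $i$ forces $\theta_x=\theta_{x'}$ unless
$\psi(\lambda_i)=0$, and this happens for at most one $i$. The links with a given
label form a matching, and $K_3$ and $K_{3,3}$ stay connected when a matching is
deleted. So all $\theta_x$ are equal.
\end{proof}

The surviving pattern is detected by cubing the slopes. The next lemma is the
Vandermonde argument of \cite{KSW}, adapted to our lines.

\begin{lemma}\label{le:cubes}
Consider a nontrivial realization of a $K_{3,3}$ with three labels by congruent
lines with coefficients in $\OO^k$. Let $F$ be a residue field of $\OO$ in which
$3$ and all $\lambda_i-\lambda_j$ $(i\ne j)$ are nonzero. Let $\pi:\OO^k\to F$ be
$\OO$-linear and injective on the set of slopes of these lines. Then the sum of
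$\pi(m)^3$ over the rows differs from the sum over the columns.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the three positions. The Latin square of order $3$ is unique up to
permuting rows and columns. So we can name the rows $A_{12},A_{23},A_{31}$ and
the columns $A_{21},A_{32},A_{13}$ in such a way that
\[
 A_{ij}(a)=X_i,\qquad A_{ij}(b)=Y_j,\qquad A_{ij}(c)=A_{ji}(c).
\]
Every line satisfies $(b-c)A(a)+(c-a)A(b)+(a-b)A(c)=0$. Therefore
$(b-c)(X_i-X_j)=(c-a)(Y_i-Y_j)$. With $u_i=(X_i-X_3)/(c-a)$, the slopes satisfy
\begin{equation}\label{eq:slopes}
 (b-a)m_{ij}=Y_3-X_3+(a-c)u_i+(b-c)u_j .
\end{equation}
In particular $m_{ij}-m_{ji}=u_j-u_i$. Since $u_3=0$, all $u_i$ lie in $\OO^k$.

Suppose that $u_i=u_j$, where $\{i,j,l\}=\{1,2,3\}$. Then $Y_i=Y_j$, so
$A_{ij},A_{il},A_{li}$ realize a $K_3$. By Lemma~\ref{le:lines} they coincide,
whence $u_l=u_i$ and all six lines are equal, a contradiction. So the $u_i$ are
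distinct. Their differences are differences of slopes, so the $v_i=\pi(u_i)$ are
distinct too.

Apply $\pi$ to (\ref{eq:slopes}), cube, and subtract the columns from the rows.
All terms cancel except those in $v_i^2v_j$ with $i\ne j$, and what remains is
\[
 3(a-c)(b-c)(b-a)(v_1-v_2)(v_2-v_3)(v_3-v_1)\ne0.\qedhere
\]
\end{proof}

\subsection{Paraboloids and sets without hexagons}

Let $p$ be an odd prime and $\nu$ a nonsquare in $\FF_p$. On $\FF_p^2$ put
$x\cdot x'=x_1x_1'-\nu x_2x_2'$ and $N(x)=x\cdot x$. Then $N(x)=0$ only for $x=0$,
and
\begin{equation}\label{eq:gram}
 (x\cdot x')^2-N(x)N(x')=\nu\det(x,x')^2\quad\text{is never a nonzero square.}
\end{equation}
The elliptic paraboloid $\{(x,N(x))\}\subset\FF_p^3$ is a classical set with no
three collinear points. Indeed, a vertical line meets it once, and along any
other line its equation has degree exactly two.

Before using (\ref{eq:gram}) for hypergraphs we record an arithmetic consequence.
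F\"uredi and Ruszink\'o \cite{FR} constructed subsets of $\{1,\dots,n\}$ of size
$\Omega(n^{3/5})$ without six distinct numbers $c\pm a$, $c\pm b$, $c\pm(a+b)$.
They conjectured that $n^{3/5+\varepsilon}$ is possible, and suggested that
$n^{1-o(1)}$ might be. We prove the first statement.

\begin{proposition}\label{pr:A6}
There is a set $M\subset\{1,\dots,n\}$ of size $n^{3/4}e^{-O(\sqrt{\log n})}$ such
that $c\pm a,\ c\pm b,\ c\pm(a+b)\in M$ implies $a=b=0$.
\end{proposition}

\begin{proof}
Take a prime $p\equiv1\pmod3$ of order $n^{1/4}$ with $(3p)^4\le n$. By \cite{Be}
there is a set $B\subset\FF_p$ of size $pe^{-O(\sqrt{\log p})}$ with no nontrivial
three-term progression. Let
\[
 S=\{(s,x,N(x)+s^3):s\in B,\ x\in\FF_p^2\}\subset\FF_p^4 .
\]
To obtain $M$, read the points of $S$ as integers in base $3p$, with digits from
$0$ to $p-1$, and add $1$.

The six numbers split into three pairs with equal sums, and also into two triples
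with equal sums, each containing one number from every pair. There are no carries,
so the same relations hold in $S$. Hence the six points are
$(s,x,z)\pm(s_j,w_j,z_j)$, $j=1,2,3$, where the three vectors $(s_j,w_j,z_j)$ sum
to zero. Subtracting the equations of two opposite points gives
\[
 z_j=2x\cdot w_j+3s^2s_j+s_j^3 .
\]
Summing over $j$ we get $0=\sum s_j^3=3s_1s_2s_3$, say $s_1=0$. Then $s$ and
$s\pm s_2$ lie in $B$, so all $s_j$ vanish.

Adding the equations of opposite points now shows that the $N(w_j)$ have a common
value $t$. Thus $w_1\cdot w_2=-t/2$, and the left side of (\ref{eq:gram}) for
$w_1,w_2$ is $-3t^2/4$. As $-3$ is a nonzero square, $t=0$. So all $w_j$ and $z_j$
vanish.
\end{proof}

\section{Constructions}

\subsection{From colorings to perfect matchings}

We will color a family of lines by congruence classes. A single color class is
not a union of perfect matchings, so we use all the classes at once. Below, edges
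are indexed by parameters, and a realization is called trivial when the
parameters at all nodes agree. Excluding the digon then also guarantees that
different parameters give different edges.

\begin{lemma}\label{le:match}
Let $\mathcal J$ be a set of patterns, $K$ an even integer and $S$ a finite set.
For $s\in S$ let $\sigma_1(s),\dots,\sigma_r(s)\in\ZZ^D$ have coordinates of
absolute value at most $K/20$. Suppose that the edges
\[
 E(y,s)=(y+\sigma_1(s),\dots,y+\sigma_r(s)),\qquad y\in\{0,\dots,K-1\}^D,\ s\in S,
\]
are colored with $C$ colors so that every monochromatic realization of a member
of $\mathcal J$ is trivial. Then for every
\begin{equation}\label{eq:q}
 q\ge2K^D(8^DC+1)^{2r}
\end{equation}
there is an $r$-partite $r$-graph with parts of size $q$, made of $|S|$ perfect
matchings, in which every realization of a member of $\mathcal J$ is trivial.
\end{lemma}

\begin{proof}
First we wrap the edges around a cyclic group. Let $K^D/2\le q_0\le K^D$ and
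$\varphi(z)=\sum_lz_lK^{l-1}$. Keep the edges with $\varphi(y)<q_0$, and replace
each vertex $z$ by $\varphi(z)\bmod q_0$. The parts are now copies of
$\ZZ_{q_0}$, and each $s$ gives a perfect matching. Refine the color of $E(y,s)$
by recording the numbers $\lfloor8y_l/K\rfloor$. This uses at most $P=8^DC$ colors.

Suppose that two edges of the same color now share their $i$th vertex. The vector
$z=y-y'+\sigma_i(s)-\sigma_i(s')$ has $\varphi(z)\equiv0\pmod{q_0}$, and its
coordinates are smaller than $K/4$ in absolute value. So
$|\varphi(z)|<K^D/2\le q_0$, which gives $\varphi(z)=0$ and then $z=0$. Hence
monochromatic realizations are still trivial.

Next we force all realizations to be monochromatic. Let $P'\in\{P,P+1\}$, regard
the colors $\chi(E)$ as elements of $\ZZ_{P'}$, and let $e_1,\dots,e_r$ be the
standard basis of $\ZZ_{P'}^r$. Replace every edge $E=(v_1,\dots,v_r)$ by the
edges $(E,h)$, $h\in\ZZ_{P'}^r$, whose $i$th vertex is $(v_i,\,h+\chi(E)e_i)$. Each
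$s$ still gives a perfect matching. In a realization, a link $xx'$ with label $i$
yields
\begin{equation}\label{eq:lift}
 h_x-h_{x'}=(\chi(E_{x'})-\chi(E_x))\,e_i .
\end{equation}
Every link of a pattern lies on a cycle on which its label occurs only once. This
is clear for the digon and $K_3$. In the bipartite cases, take a second row. Its
links to two other columns have different labels, and one of these differs from
the given label. Summing (\ref{eq:lift}) around such a cycle gives
$\chi(E_x)=\chi(E_{x'})$, and then $h_x=h_{x'}$. So the color and $h$ are constant,
and a realization of a member of $\mathcal J$ is trivial.

Patterns are connected, so we may take disjoint unions. Every integer that is at
least $K^D/2$ is a sum of admissible values of $q_0$. We thus obtain every part
size $q_1P^r+q_2(P+1)^r$ with $q_1,q_2\ge K^D/2$. As $P^r$ and $(P+1)^r$ are
coprime, this includes every $q\ge K^D(P+1)^r+(P+1)^{2r}$.
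\end{proof}

\subsection{Systems without small grids, the proof of Theorem~\ref{th:main}}
\label{ss:main}

Adding isolated vertices if necessary, we may assume $n=rq$. Let $k$ be a large
integer, to be chosen, and let $L=2^k$. Identify $\OO^k$ with $\ZZ^{2k}$ and put
$Q=\{0,\dots,L-1\}^{2k}\subset\OO^k$. In both applications of
Lemma~\ref{le:match} the vectors $\sigma_i$ have coordinates $O(L)$, so we take
$K=c_rL$ with a large even constant $c_r$. The lines $y+tm$ with
$y\in\{0,\dots,K-1\}^{2k}$ and $m\in Q$ fall into at most $(4kK^2+1)^4=2^{O(k)}$
congruence classes.

\begin{proof}[Proof of (\ref{eq:24})]
Let $D=2k$, $S=Q$ and $\sigma_i(m)=\lambda_im$. Color $E(y,m)$ by the congruence
class of $y+tm$. By Lemma~\ref{le:lines}, Lemma~\ref{le:match} applies to all
patterns on the digon, $K_3$ and $K_{2,4}$.

Here $|S|=2^{2k^2}$, and the right side of (\ref{eq:q}) is at most $2^{2k^2+ck}$
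for some $c=c(r)$. Choose the largest $k$ with $2^{2k^2+ck}\le q$. Then
$k=O(\sqrt{\log q})$ and $|S|\ge q\,2^{-O(k)}$. The hypergraph has $q|S|$ edges, as
required.
\end{proof}

\begin{proof}[Proof of (\ref{eq:33})]
Take a prime $p\equiv3\pmod4$ with $L^k\le p\le2L^k$. Then $F=\OO/(p)$ is a field,
and for large $k$ it satisfies the conditions of Lemma~\ref{le:cubes}. The map
\[
 \pi:\OO^k\to F,\qquad\pi(z)=\sum_{l=1}^kz_lL^{l-1},
\]
is $\OO$-linear and injective on $Q$, and it maps $\{0,\dots,2L-1\}^{2k}$ onto $F$.
For $m\in Q$ choose $g(m)\in\{0,\dots,2L-1\}^{2k}$ with $\pi(g(m))=\pi(m)^3$.

Let $D=2k(k+1)$ and $S=Q^k$. We write a vector of $\ZZ^D$ as $k+1$ blocks from
$\OO^k$. For $s=(m_1,\dots,m_k)\in S$ put $m_0=m_{k+1}=0$, and define $\sigma_i(s)$
so that block $l$ of the $i$th vertex of $E(y,s)$ is
\begin{equation}\label{eq:tower}
 y_l+\lambda_im_l+\lambda_i^2g(m_{l-1})\qquad(1\le l\le k+1).
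\end{equation}
Color $E(y,s)$ by the list of congruence classes of the $k+1$ lines $y_l+tm_l$.
There are $2^{O(k^2)}$ colors.

Suppose that some pattern has a nontrivial monochromatic realization. Let $l$ be
the first block in which the pairs $(y_l,m_l)$ of its edges are not all equal. The
last term of (\ref{eq:tower}) in this block is the same for all these edges. So
the lines $y_l+tm_l$ form a nontrivial realization by congruent lines. By
Lemma~\ref{le:lines} the pattern is a $K_{3,3}$ using only three positions
$a,b,c$. Intersecting lines of equal slope coincide, so the slopes $m_l$ are not
all equal. In particular $l\le k$.

Now look at block $l+1$. For each of the six edges, the polynomial
$U(t)=y_{l+1}+tm_{l+1}+t^2g(m_l)$ satisfies
\[
 (b-c)U(a)+(c-a)U(b)+(a-b)U(c)=-(a-b)(b-c)(c-a)\,g(m_l).
\]
The links with any one label match the rows to the columns. So the left side has
the same sum over the rows as over the columns. The same then holds for $g(m_l)$,
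and, applying $\pi$, for $\pi(m_l)^3$. This contradicts Lemma~\ref{le:cubes}.

Thus Lemma~\ref{le:match} applies to all patterns. Here $|S|=2^{2k^3}$, and the
right side of (\ref{eq:q}) is at most $2^{2k^3+ck^2}$ for some $c=c(r)$. The
largest $k$ with $2^{2k^3+ck^2}\le q$ gives $|S|\ge q\,2^{-O(k^2)}$, where
$k^2=O((\log q)^{2/3})$.
\end{proof}

\subsection{Wicket-free systems, the proof of Theorem~\ref{th:wicket}}
\label{ss:wicket}

In this subsection the positions $\lambda_1,\dots,\lambda_r$ are ordinary
integers. Let $a_1,a_2,a_3$ be distinct positions, and let $b_1,b_2,b_3$ be
distinct positions with $b_j\ne a_j$. Consider the $3\times4$ matrix with rows
$(a_jb_j,\,b_j,\,a_j,\,1)$. Its signed $3\times3$ minors form a vector
$(\alpha,\beta,\gamma,\delta)$ in its kernel. Put
\[
 \Delta=(\beta+\gamma)^2-4\alpha\delta .
\]

We claim that $\Delta$ is a nonzero polynomial in the positions. The arcs
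$a_j\to b_j$ form disjoint paths, or a $2$-cycle and a disjoint arc, or a
$3$-cycle. So we can give the positions distinct complex values with
$b_j=\theta a_j$, where $\theta$ is $2$, $-1$, or a primitive cube root of unity,
respectively. The matrix then has rank $3$ and its kernel is spanned by
$(0,1,-\theta,0)$, so $\Delta\ne0$.

Fix distinct integer positions for which all these finitely many numbers $\Delta$
are nonzero. Let $p\equiv1\pmod{8\prod|\Delta|}$ be the largest such prime with
$rp^3\le n$. By the prime number theorem for progressions, $p^3=(1-o(1))n/r$. By
quadratic reciprocity every $\Delta$ is a nonzero square mod $p$. In particular
all the matrices have rank $3$ over $\FF_p$.

Take $r$ copies of $\FF_p^3$ and the $p^5$ edges
\[
 (y+\lambda_1m,\dots,y+\lambda_rm),\qquad y\in\FF_p^3,\quad m=(x,N(x)),\quad
 x\in\FF_p^2 .
\]
For large $p$ the positions are distinct mod $p$, so this hypergraph is linear.
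The three slopes of a triangle would be distinct and would satisfy
$(b-a)m_1+(c-b)m_2+(a-c)m_3=0$ for three distinct positions $a,b,c$. They would be
collinear points of the paraboloid, so there is no triangle.

Suppose that $(y,m)$ and $(y',m')$ are the rows of a $2\times3$ grid, where
$m=(x,N(x))$ and $m'=(x+e,N(x+e))$. Write $y'-y=(d,z)$ with $d\in\FF_p^2$, and put
$\tau=z-2x\cdot d$. A column meeting the rows at the positions $a$ and $b$ has
slope $(y'+bm'-y-am)/(b-a)$. This slope lies on the paraboloid, so
\[
 (b-a)\,N\Bigl(x+\frac{d+be}{b-a}\Bigr)=z+bN(x+e)-aN(x).
\]
Expanding gives $N(d+be)=(b-a)(\tau+bN(e))$, that is,
\[
 N(e)\,ab+(2d\cdot e-\tau)\,b+\tau a+N(d)=0 .
\]
This holds for all three columns. Hence, for some $\kappa\in\FF_p$,
\[
 (N(e),\ 2d\cdot e-\tau,\ \tau,\ N(d))=\kappa(\alpha,\beta,\gamma,\delta),
\]
and so $\kappa^2\Delta=4\bigl((d\cdot e)^2-N(d)N(e)\bigr)$. By (\ref{eq:gram}) we
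get $\kappa=0$. Then $d=e=0$ and $z=0$, so the two rows coincide, a
contradiction.\qed

\subsection{A threefold cover, the proof of Theorem~\ref{th:dense}}\label{ss:dense}

Solymosi \cite{So} takes collinear triples with two points on one parabola and one
point on another, and excludes grids by Pascal's theorem. A secant that meets the
second parabola usually meets it twice, and linearity lets him keep only one of
the two triples. We keep both by passing to three copies of the first parabola.
It is essential that the number of copies is odd.

Let $p$ be the largest prime with $4p\le n$. The elements $t\in\FF_p^*$ with
$t^4\ne1$ split into quadruples $\{\pm t,\pm1/t\}$. Form $T$ by choosing one of the
two pairs $\{\pm t\}$, $\{\pm1/t\}$ from each quadruple. The vertex set is the
disjoint union of $B=\FF_p$ and $\FF_p\times\ZZ_3$, and the edges are
\[
 \{\,b,\ (b+t,\,i),\ (b+1/t,\,i+1)\,\},\qquad b\in B,\ t\in T,\ i\in\ZZ_3 .
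\]
Two vertices $b$ and $(x,j)$ lie in at most one edge, because $T$ never contains
both $x-b$ and its inverse. The two vertices of an edge outside $B$ determine $i$
and $t-1/t$. The only other element with the same value of $t-1/t$ is
$-1/t\notin T$, so they determine the edge. Hence the system is linear. It has
$3p|T|\ge3p(p-5)/2=(3/32-o(1))n^2$ edges.

If $\{b,(x,j),(x',j')\}$ is an edge, then $x'=b+1/(x-b)$. This is the projective map
with matrix
\[
 M_b=\begin{pmatrix}b&1-b^2\\1&-b\end{pmatrix}.
\]
Moreover $j'-j$ depends only on $x$ and $b$: it is $1$ if $x-b\in T$, and $-1$
otherwise. Multiplying out gives
\begin{equation}\label{eq:trace}
 \operatorname{tr}(M_{b_3}M_{b_2}M_{b_1})=\pm(b_1-b_2)(b_2-b_3)(b_3-b_1),
\end{equation}
which plays the role of Pascal's theorem.

Suppose that there is a $3\times3$ grid. Each row and each column has exactly one
vertex in $B$. The other six vertices therefore form a hexagon
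$(x_0,j_0),\dots,(x_5,j_5)$, whose sides are completed to edges by
$b_1,b_2,b_3,b_1,b_2,b_3$ in this order, with $b_1,b_2,b_3$ distinct. The map
$M_{b_3}M_{b_2}M_{b_1}$ sends $x_0$ to $x_3$ and $x_3$ to $x_0$. A projective map
exchanging two different points has trace zero, so (\ref{eq:trace}) gives
$x_0=x_3$. Then also $x_1=x_4$ and $x_2=x_5$.

The second coordinate therefore changes by the same amount along the two halves of
the hexagon: $j_3-j_0=j_0-j_3$. In $\ZZ_3$ this means $j_0=j_3$. So two vertices of
the hexagon coincide, a contradiction.\qed

\section{Conclusion}

With generic complex positions, a single congruence condition excludes triangles
and $2\times4$ grids, and leaves only those $3\times3$ grids that lie on three
parts. Three questions remain open. We could not lower the exponent $2/3$ in
(\ref{eq:33}) to $1/2$, even for $r=3$. The exponent of $n$ for the $2\times3$ grid
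lies between $5/3$ and $2$. Finally, Theorem~\ref{th:dense} does not decide whether
the constant $1/6$ conjectured in \cite{FR} is correct.

\end{document}
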